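\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Slip}{Slip}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\bb}{\mathbf{b}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Irreducibility of multigraded Hilbert schemes of points\\ in toric and homogeneous varieties}
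\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the multigraded Hilbert scheme of those ideals in the Cox ring of a complex variety $X$ that have the Hilbert function of $r$ general points. Ma\'ndziuk determined when it is irreducible for $X$ a product of projective spaces. We answer this question for all smooth projective toric varieties and all $r\geq 2$, and for all rational homogeneous varieties and all $r\geq 1$. For a smooth projective toric variety other than a projective space, the scheme has at least as many irreducible components as there are partitions of $r$. For $r=1$, it is irreducible for all smooth projective toric varieties of dimension $n$ and Picard rank $\rho$ if and only if $(n-2)(\rho-1)\leq 1$.
\end{abstract}

\section{Introduction}

The schemes studied here arise in the theory of border rank. Let $X$ be a smooth projective toric variety embedded by a complete linear system. By the border apolarity theorem of Buczy\'nska and Buczy\'nski \cite[Thm.~3.15]{BB21}, a point lies on the $r$-th secant variety of $X$ exactly when its annihilator contains an ideal from a particular irreducible component $\Slip_{r,X}$ of a multigraded Hilbert scheme. Membership in the whole scheme is a numerical condition. Membership in the component is much harder to decide. It is studied in \cite{Man20,JM22,Man23} and is used in \cite{Man26} to obtain new lower bounds on border ranks.

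It is therefore natural to ask when the two conditions agree, that is, when the scheme is irreducible. Ma\'ndziuk \cite[Thm.~6.2]{Man23} answered this for products of projective spaces. For these the scheme is irreducible if and only if
\begin{equation}\label{eq:list}
r=1,\qquad\text{or}\qquad X=\PP^1,\qquad\text{or}\qquad X=\PP^n \text{ and } r\leq 3.
\end{equation}
He also proved reducibility for two points on a Hirzebruch surface \cite[Ex.~5.7]{Man23}. A product of projective spaces is both toric and homogeneous. In this paper we keep only one of these two properties at a time.

\subsection{Notation}

We work over $\CC$. Throughout, $X$ is a smooth projective variety of dimension $n\geq 1$ such that $\Pic(X)$ is free of finite rank $\rho$ and the Cox ring $S=\bigoplus_{D\in\Pic(X)}H^0(X,D)$ is finitely generated. For a positive integer $r$ put $h_{r,X}(D)=\min\{r,\dim S_D\}$. We write
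\[
\HH_{r,X}=\Hilb_S^{h_{r,X}}
\]
for the scheme of homogeneous ideals $I\subseteq S$ such that $S/I$ has Hilbert function $h_{r,X}$. Since $S$ is a quotient of a positively graded polynomial ring, this is a projective scheme \cite[Cor.~1.2]{HS04}.

For a finite subscheme $Z\subseteq X$, let $I(Z)\subseteq S$ be the ideal spanned by the sections that vanish on $Z$, and let $h_Z$ be the Hilbert function of $S/I(Z)$. If $X$ is toric, $\Slip_{r,X}$ is the closure of the set of ideals $I(Z)$ with $Z$ reduced and $h_Z=h_{r,X}$. It is an irreducible component of $\HH_{r,X}$ \cite[Prop.~3.13]{BB21}. The usual Hilbert scheme of $r$ points of $Y$ is denoted by $Y^{[r]}$, and $p(r)$ is the number of partitions of $r$.

\subsection{Main results}

For $r\geq 2$ the list \eqref{eq:list} turns out to be complete among all smooth projective toric varieties.

\begin{theorem}\label{thm:toric}
Let $X$ be a smooth projective toric variety of dimension $n$ and let $r\geq 2$. The scheme $\HH_{r,X}$ is irreducible if and only if $X\cong\PP^1$, or $X\cong\PP^n$ and $r\leq 3$. If $X\not\cong\PP^n$, then $\HH_{r,X}$ is singular and has at least $p(r)$ irreducible components of dimension at least $rn$.
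\end{theorem}

The smallest case shows where the components come from.

\begin{example}
Let $X=\PP^1\times\PP^1$ and $S=\CC[\alpha_0,\alpha_1,\beta_0,\beta_1]$. The ideal
\[
I=(\alpha_0\alpha_1,\ \alpha_0\beta_1,\ \alpha_1\beta_1,\ \beta_0\beta_1)
\]
is a point of $\HH_{2,X}$ (compare \cite[Ex.~5.10]{Man23}). It defines two points of $X$ with the same image in the second factor, whereas $I\cap\CC[\beta_0,\beta_1]=(\beta_0\beta_1)$ defines two distinct points of that factor. After a small deformation of $I$, the first pair must still map into the second pair, so it still has a single image. Hence $I$ cannot be deformed to the ideal of two general points.
\end{example}

This argument needs only a rational fibration, and it does not need a torus action.

\begin{theorem}\label{thm:fibration}
Assume that $X$ has a line bundle whose Iitaka dimension $\kappa$ satisfies $0<\kappa<n$. Then $\HH_{r,X}$ has at least $p(r)$ irreducible components of dimension at least $rn$. If $r\geq 2$, then two irreducible components of $\HH_{r,X}$ meet, so it is singular.
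\end{theorem}

Several fibrations give more components. For a product of $d\geq2$ projective spaces we find at least $r^{(d-1-o(1))r}$ of them (Corollary~\ref{cor:products}). For homogeneous varieties we obtain a classification for every $r$, in which quadrics are a new exception.

\begin{theorem}\label{thm:homogeneous}
Let $X=G/P$ be a rational homogeneous variety. The scheme $\HH_{r,X}$ is irreducible exactly in the following cases:
\begin{enumerate}
\item $r=1$;
\item $r=2$ and $\rho=1$;
\item $r=3$ and $X$ is a projective space or a smooth quadric of dimension at least $3$;
\item $X\cong\PP^1$.
\end{enumerate}
\end{theorem}

One might expect the case $r=1$ of \eqref{eq:list} to extend to all smooth projective toric varieties as well. It does not, and we determine the dimensions and Picard ranks in which it does.

\begin{theorem}\label{thm:onepoint}
Consider smooth projective toric varieties $X$ of dimension $n$ and Picard rank $\rho$.
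\begin{enumerate}[label=(\alph*)]
\item If $(n-2)(\rho-1)\leq 1$, then $\HH_{1,X}$ is irreducible for every such $X$.
\item If $(n-2)(\rho-1)\geq 2$, then $\HH_{1,X}$ is irreducible for some such $X$ and reducible for others. Moreover, with $n$ and $\rho$ fixed, $\dim\HH_{1,X}$ can be arbitrarily large.
\end{enumerate}
\end{theorem}

\subsection{Scope of the results and earlier work}

We use two ideas from \cite{Man23}: restricting an ideal to the section ring of a line bundle \cite[Thm.~2.8]{Man23}, and correcting a Hilbert function degree by degree \cite[Prop.~4.3]{Man23}. There the correction is made with monomials. Here it is made with auxiliary points, which yields a locally constant invariant and removes the need for tangent space computations. The case $X=\PP^n$ of our theorems is \cite[Prop.~4.5]{Man23}, and Proposition~\ref{prop:four} rests on an elementary form of the obstruction in \cite[Thm.~2.7]{Man20}.

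For toric $X$, the scheme $\HH_{1,X}$ is a toric Hilbert scheme in the sense of \cite{PS02}. Part (a) of Theorem~\ref{thm:onepoint} is a short deduction from a theorem of Maclagan and Thomas \cite{MT03}. For arbitrary gradings, toric Hilbert schemes can be reducible \cite[Thm.~10.4]{Stu96} and can have unbounded dimension \cite[Thm.~4.1]{MT02}. We use the same mechanism, namely binomials whose coefficients vary independently. What is new in part (b) is that this occurs for smooth projective varieties, for every pair $(n,\rho)$ not excluded by part (a).

Two questions are left open. In the range of Theorem~\ref{thm:onepoint}(b) we do not list the individual varieties with $\HH_{1,X}$ irreducible. Also, our counts of components are only lower bounds. The smoothness assumption in Theorem~\ref{thm:toric} cannot be dropped (Remark~\ref{rmk:singular}).

\section{Natural maps to Hilbert schemes of points}

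Fix finitely many nonzero homogeneous generators of $S$, and let $X^\circ\subseteq X$ be the open set on which none of them vanishes. If $X$ is toric we take the variables, so that $X^\circ$ is the torus. Every effective class has a section without zeros on $X^\circ$, namely a monomial in the generators. For a finite set $Z\subseteq X^\circ$ such a section is a nonzerodivisor on $S/I(Z)$. Therefore
\begin{equation}\label{eq:monotone}
h_Z(D)\leq h_Z(D+E)\quad\text{for all $D$ and all effective $E$.}
\end{equation}

\begin{definition}
A class $L\in\Pic(X)$ is \emph{standard} if the ring $S^L=\bigoplus_{k\geq0}S_{kL}$ is generated by $S_L$ and $Y_L=\Proj S^L$ has positive dimension.
\end{definition}

The ring $S^L$ is always finitely generated, by Gordan's lemma. So every class of Iitaka dimension $\kappa>0$ has a standard multiple $L$, and $\dim Y_L=\kappa$. A standard class defines a dominant morphism $f_L\colon X^\circ\to Y_L$. For a finite set $Z\subseteq X^\circ$, the ideal of $f_L(Z)$ is $I(Z)\cap S^L$. In particular $h_Z(kL)=|f_L(Z)|$ for $k\gg0$.

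If $L$ is standard, then $h_{r,X}(kL)=r$ for $k\gg 0$. Restricting the universal ideal to $S^L$ thus gives a flat family of length $r$ subschemes of $Y_L$, and hence a morphism
\[
\sigma_L\colon\HH_{r,X}\to Y_L^{[r]},\qquad I\mapsto\Proj\bigl(S^L/(I\cap S^L)\bigr).
\]
We fix a very ample standard class $A$ and write $\sigma=\sigma_A\colon\HH_{r,X}\to X^{[r]}$. For toric $X$ this last map is studied in \cite{BB26}.

\begin{lemma}\label{lem:incidence}
Let $I\in\HH_{r,X}$ and let $x$ be a point of the scheme $\sigma(I)$. Then $I\subseteq I(x)$. If $x\in X^\circ$, then $f_L(x)$ is a point of $\sigma_L(I)$ for every standard $L$.
\end{lemma}
\begin{proof}
Let $g\in I_D$. For $k\gg0$ there is $s\in S_{kA-D}$ with $s(x)\neq0$. The section $gs\in I_{kA}$ vanishes at $x$, hence so does $g$. The second claim follows by intersecting with $S^L$.
\end{proof}

The next lemma turns any $r$ points of $X^\circ$, however special, into a point of $\HH_{r,X}$. Part (a) is the usual argument for very general points, as in \cite[Lem.~3.9]{BB21}.

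\begin{lemma}\label{lem:completion}
Let $Z\subseteq X^\circ$ be a finite set. For $(q_1,\ldots,q_r)\in(X^\circ)^r$ put $Z_j=Z\cup\{q_1,\ldots,q_j\}$.
\begin{enumerate}[label=(\alph*)]
\item For a Zariski dense set of tuples $(q_1,\ldots,q_r)$ we have
\[
h_{Z_j}(D)=\min\{\dim S_D,\ h_Z(D)+j\}\quad\text{for all $D$ and all $0\leq j\leq r$.}
\]
\item Assume that $|Z|=r$ and take a tuple as in (a). Then
\[
I=\bigoplus_{D\in\Pic(X)} I\bigl(Z_{r-h_Z(D)}\bigr)_D
\]
is an ideal and belongs to $\HH_{r,X}$.
\item For this ideal $\sigma(I)=Z$. If $L$ is standard and $l=|f_L(Z)|$, then $\sigma_L(I)$ is the reduced scheme $f_L(Z)\cup\{f_L(q_1),\ldots,f_L(q_{r-l})\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $q_1,\ldots,q_{j-1}$ have been chosen. Pick a nonzero section in each nonzero space $I(Z_{j-1})_D$. Any $q_j$ outside the zero sets of these countably many sections lowers the dimension of each of these spaces by exactly one. Such points $q_j$ are dense, and (a) follows by induction.

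Put $j(D)=r-h_Z(D)$, so that $0\leq j(D)\leq r$. If $E$ is effective, then $j(D+E)\leq j(D)$ by \eqref{eq:monotone}. Hence
\[
S_E\cdot I_D\subseteq I(Z_{j(D)})_{D+E}\subseteq I(Z_{j(D+E)})_{D+E}=I_{D+E}.
\]
By (a), the codimension of $I_D$ is $\min\{\dim S_D,r\}$. This proves (b).

For $k\gg0$ we have $j(kL)=r-l$. So in large degrees $I\cap S^L$ agrees with the ideal of $f_L(Z_{r-l})$. This proves (c), the first claim being the case $L=A$.
\end{proof}

\section{Components from rational fibrations}

Fix standard classes $L_1,\ldots,L_d$ and write $f_i=f_{L_i}$. Two $r$-element subsets $Z,Z'$ of $X^\circ$ have the same \emph{pattern} if there is a bijection $x\mapsto x'$ from $Z$ to $Z'$ such that
\[
f_i(x)=f_i(y)\iff f_i(x')=f_i(y')\qquad\text{for all $x,y\in Z$ and all $i$.}
\]
Let $\UU\subseteq\HH_{r,X}$ be the open set of those $I$ for which $\sigma(I)$ is reduced and contained in $X^\circ$ and all $\sigma_{L_i}(I)$ are reduced. For a pattern $\lambda$, let $\UU_\lambda$ be the set of $I\in\UU$ such that $\sigma(I)$ has pattern $\lambda$.

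\begin{proposition}\label{prop:patterns}
If $\lambda$ is the pattern of an $r$-element subset of $X^\circ$, then $\UU_\lambda$ is nonempty and open in $\HH_{r,X}$. Consequently, $\HH_{r,X}$ has at least as many irreducible components as there are patterns.
\end{proposition}
\begin{proof}
The set $\UU_\lambda$ is nonempty by Lemma~\ref{lem:completion}. In a small Euclidean neighbourhood of a point of $\UU$, we can label the points $x_1(I),\ldots,x_r(I)$ of $\sigma(I)$ and the points $y_1(I),\ldots,y_r(I)$ of $\sigma_{L_i}(I)$ continuously in $I$. By Lemma~\ref{lem:incidence}, for each $a$ there is an index $b$ with $f_i(x_a(I))=y_b(I)$. The points $y_b(I)$ are pairwise distinct, so $b$ is a locally constant function of $I$. Thus the pattern of $\sigma(I)$ is locally constant, and $\UU_\lambda$ is a union of connected components of $\UU$. These are the same in the Euclidean and Zariski topologies, so $\UU_\lambda$ is Zariski open. An irreducible component cannot meet two disjoint open sets.
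\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibration}]
Take a standard class $L$ with $0<\kappa=\dim Y_L<n$, and put $Y=Y_L$ and $f=f_L$. With respect to $L$ alone, the pattern of $Z$ is the partition of $r$ formed by the sizes of the fibres of $Z\to f(Z)$. All nonempty fibres of $f$ have positive dimension and the image of $f$ is infinite, so every partition occurs.

\emph{Dimension.} Let $\lambda=(\lambda_1,\ldots,\lambda_l)$. Choose a dense open set $V\subseteq X^\circ$ on which $f$ is flat. Let $T\subseteq V^r$ consist of the tuples of distinct points of which the first $\lambda_1$ lie in one fibre, the next $\lambda_2$ in another fibre, and so on. It is nonempty of dimension $l\kappa+r(n-\kappa)$. Consider the map
\[
(Z,y_1,\ldots,y_{r-l})\longmapsto\Bigl(\sum_{x\in Z}x,\ \sum_{y\in f(Z)}y+y_1+\cdots+y_{r-l}\Bigr)
\]
from $T\times Y^{r-l}$ to the product of the $r$-th symmetric powers of $X$ and $Y$. It has finite fibres. By Lemma~\ref{lem:completion}, it sends a dense subset of its source into the image of $\UU_\lambda$ under $(\sigma,\sigma_L)$. Hence
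\[
\dim\UU_\lambda\geq l\kappa+r(n-\kappa)+(r-l)\kappa=rn.
\]
Together with Proposition~\ref{prop:patterns} this proves the first claim.

\emph{Two components that meet.} Let $r\geq2$. Lemma~\ref{lem:completion}(a), applied to the empty set, gives a set $W\subseteq X^\circ$ of $r-1$ points and a point $q\in X^\circ$ such that $h_W=h_{r-1,X}$ and $h_{W\cup\{q\}}=h_{r,X}$. Choose $x\in X^\circ\setminus W$ with $f(x)\in f(W)$ and put $Z=W\cup\{x\}$. Choose a smooth connected curve $C$, points $c_0,c_1\in C$ and a morphism $\xi\colon C\to X^\circ$ with $\xi(c_0)=x$ and $\xi(c_1)=q$.

Let $\mathcal J_D\subseteq S_D\otimes\OO_C$ be the kernel of evaluation at $W$ and along $\xi$. The quotient is torsion free, hence locally free. Its rank is $h_{r,X}(D)$, because evaluation has maximal rank at $c_1$. So the ideal $\mathcal J=\bigoplus_D\mathcal J_D$ defines a morphism $J\colon C\to\HH_{r,X}$. It satisfies $J(c_1)=I(W\cup\{q\})$ and $J(c_0)\subseteq I(Z)$.

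Let $\mathcal D=\{D\mid I(Z)_D=I(W)_D\}$. If $D\notin\mathcal D$, then $I(W)_D\ne0$, so $h_W(D)=r-1$ and $h_Z(D)=r$. Multiplying by a section without zeros on $X^\circ$, we also get $D+E\notin\mathcal D$ for every effective $E$. Define
\[
\mathcal K_D=\begin{cases}\mathcal J_D&\text{if }D\in\mathcal D,\\ I(Z)_D\otimes\OO_C&\text{if }D\notin\mathcal D.\end{cases}
\]
In both cases $\mathcal K_D\subseteq I(Z)_D\otimes\OO_C$. It follows that $\bigoplus_D\mathcal K_D$ is an ideal, and it defines a morphism $K\colon C\to\HH_{r,X}$. For $D\notin\mathcal D$, the inclusion $J(c_0)_D\subseteq I(Z)_D$ is an equality, since both spaces have codimension $r$. Hence $K(c_0)=J(c_0)$.

For $k\gg0$ we have $kA\notin\mathcal D$ and $kL\in\mathcal D$. Thus $\sigma(K(c_1))=Z$, while $\sigma_L(K(c_1))=\sigma_L(J(c_1))$ is the reduced scheme $f(W\cup\{q\})$ of length $r$. So $J(c_1)\in\UU_{(1,\ldots,1)}$ and $K(c_1)\in\UU_{(2,1,\ldots,1)}$. A component containing $J(C)$ and a component containing $K(C)$ are therefore different, and both contain $J(c_0)$.
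\end{proof}

\begin{corollary}\label{cor:products}
Let $X=\PP^{n_1}\times\cdots\times\PP^{n_d}$ with $d\geq2$ and all $n_i\geq1$. For every positive integer $k$, the scheme $\HH_{r,X}$ has at least $\binom{k^d}{r}/(k!)^d$ irreducible components. In particular it has at least $r^{(d-1-o(1))r}$ components as $r\to\infty$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:patterns} to the $d$ projections. Choose a $k$-element set $B_i$ in the torus of each factor. Two $r$-element subsets of $B_1\times\cdots\times B_d$ with the same pattern differ by permutations of the sets $B_i$. This gives the first bound. For $k=\lceil r/\log r\rceil$ and large $r$, its logarithm is at least
\[
r\log(k^d/r)-dk\log k=(d-1)r\log r-O(r\log\log r).\qedhere
\]
\end{proof}

\section{Rational homogeneous varieties}

Let $X=G/P$ with $G$ semisimple and simply connected. We use the following classical facts; see \cite[Ch.~3]{BK05}. The group $\Pic(X)$ has a basis $L_1,\ldots,L_\rho$, where $L_i$ is the pullback of the ample generator of $\Pic(G/P_i)$ and the $P_i$ are the maximal parabolic subgroups containing $P$. The effective classes are the nonnegative combinations of the $L_i$. They are globally generated, and $S$ is generated by the spaces $S_{L_i}$.

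If $\rho=1$, then $S$ is the homogeneous coordinate ring of an embedding $X\subseteq\PP^N$, and we take $A=L_1$. The variety $X$ contains a line and its ideal is generated by quadrics. The $G$-module $S_1$ is irreducible, so a Borel subgroup of $G$ has exactly one fixed point in $\PP^N$. That point lies on $X$. We write $-K_X=\iota L_1$.

We also use that $X^{[r]}$ is irreducible of dimension $rn$ for $r\leq3$ (see for instance \cite{CEVV09}).

\begin{proposition}\label{prop:four}
If $\rho=1$, $n\geq2$ and $r\geq4$, then $\HH_{r,X}$ is reducible.
\end{proposition}
\begin{proof}
Take distinct points $x_1,\ldots,x_r$ on a line $\ell\subseteq X$, and let $Z$ be their union. Choose linear generators of $S$ so that $Z\subseteq X^\circ$, and let $I$ be given by Lemma~\ref{lem:completion}. We have $h_Z(r-2)=r-1$ and $\dim S_{r-2}\geq\binom r2\geq r$. Hence $I_{r-2}=I(Z\cup\{q_1\})_{r-2}$ has codimension $r$, and so $q_1\notin\ell$. Let $g$ be a linear form that vanishes on $\ell$ but not at $q_1$. Then $g^{r-2}\notin I$.

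The ideals $J\in\HH_{r,X}$ with $h_{\sigma(J)}(r-2)=r$ form a nonempty open set. They satisfy $J_{r-2}=I(\sigma(J))_{r-2}$. If $\HH_{r,X}$ is irreducible, then $I$ is the Euclidean limit of a sequence $J^\nu$ of such ideals. For large $\nu$, the scheme $\sigma(J^\nu)$ consists of points $x_1^\nu,\ldots,x_r^\nu$ with $x_a^\nu\to x_a$.

Since $2(r-2)\geq r$, we can cover $\{1,\ldots,r\}$ by $r-2$ two-element subsets. For each such subset $\{a,b\}$, the line through $x_a^\nu$ and $x_b^\nu$ tends to $\ell$. So there are linear forms that vanish on these lines and tend to $g$. The product of the $r-2$ forms lies in $J^\nu_{r-2}$. In the limit we get $g^{r-2}\in I$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:three}
If $\rho=1$ and $n\geq2$, then $\HH_{3,X}$ is irreducible if and only if $N+\iota\leq2n+1$.
\end{lemma}
\begin{proof}
Every scheme $Z$ of length $3$ has $h_Z(k)=3$ for $k\geq2$. So an ideal $I\in\HH_{3,X}$ with $\sigma(I)=Z$ agrees with its saturation $I(Z)$ in degrees $k\geq2$, while $I_1$ can be any subspace of $I(Z)_1$ of codimension $3$ in $S_1$. A bijective projective morphism is a homeomorphism, so $\HH_{3,X}$ is homeomorphic to
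\[
\Gamma=\{(Z,\Pi)\mid Z\subseteq\Pi\}\subseteq X^{[3]}\times\mathbb G,
\]
where $\mathbb G$ is the Grassmannian of planes in $\PP^N$. Locally $\Gamma$ is defined by $3(N-2)=\dim\mathbb G$ equations. Hence all its components have dimension at least $3n$.

The open part of $\Gamma$ where $Z$ spans a plane is homeomorphic to a nonempty open subset of $X^{[3]}$. It is therefore irreducible of dimension $3n$. It follows that $\Gamma$ is irreducible if and only if the complement of this part has dimension less than $3n$.

If $Z$ spans a line, then this line lies in $X$, because $X$ is cut out by quadrics. The normal bundle of a line in $X$ is globally generated, of rank $n-1$ and degree $\iota-2$. So the lines in $X$ form a family of dimension $n+\iota-3$. Choosing a line, then $Z$, then $\Pi$, we find that the complement has dimension $(n+\iota-3)+3+(N-2)$. This is less than $3n$ exactly when $N+\iota\leq 2n+1$.
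\end{proof}

\begin{lemma}\label{lem:quadric}
If $\rho=1$, then $N+\iota\leq2n+1$ if and only if $X=\PP^N$ or $X$ is a quadric hypersurface in $\PP^N$.
\end{lemma}
\begin{proof}
In these two cases $(N,\iota)$ is $(n,n+1)$ or $(n+1,n)$. In all other cases $N-n\geq2$. Assume that $N-n\geq2$ and $N+\iota\leq2n+1$.

Let $V$ be the space of quadrics containing $X$, and let $\mathcal N$ be the normal bundle of $X$ in $\PP^N$. The bundle $\mathcal N^*(2)$ is generated by $V$, and its determinant is $\OO_X(N+\iota-2n-1)$. So this determinant is trivial. A globally generated bundle with trivial determinant on a projective variety is trivial.

The singular locus of a nonzero quadric is a proper linear subspace, so it does not contain $X$. Hence every nonzero element of $V$ gives a nonzero section of $\mathcal N^*(2)$, which then vanishes nowhere. In other words, every quadric in $\PP(V)$ is smooth at all points of $X$.

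Since $\dim V\geq N-n\geq2$, the singular quadrics form a nonempty closed $G$-stable subset of $\PP(V)$. By the Borel fixed point theorem, one of them is fixed by a Borel subgroup $B$, and its singular locus contains a $B$-fixed point. This point lies on $X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homogeneous}]
In cases 1, 2 and 4, every $Z\in X^{[r]}$ has $h_Z=h_{r,X}$. Moreover $I\subseteq I(\sigma(I))$ for every $I\in\HH_{r,X}$. This holds by Lemma~\ref{lem:incidence} if $r=1$, and because $I(\sigma(I))$ is the saturation of $I$ if $\rho=1$. So $\sigma$ is bijective, hence a homeomorphism, and $\HH_{r,X}$ is irreducible.

If $\rho\geq2$, then $L_1$ has Iitaka dimension $\dim G/P_1$, which lies strictly between $0$ and $n$. By Theorem~\ref{thm:fibration}, $\HH_{r,X}$ is then reducible for all $r\geq2$. There remains the case $\rho=1$, $n\geq2$, $r\geq3$. It is settled by Lemmas~\ref{lem:three} and~\ref{lem:quadric} for $r=3$, and by Proposition~\ref{prop:four} for $r\geq4$.
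\end{proof}

\section{One point in a toric variety}

From now on $X$ is toric. Let $u_1,\ldots,u_s\in\ZZ^n$ be the ray generators of its fan, where $s=n+\rho$. Let $D_i$ be the corresponding divisors and let $S=\CC[\alpha_1,\ldots,\alpha_s]$. For $\bb\in\ZZ^s$, the monomials of degree $[\sum b_iD_i]$ correspond to the points of
\[
F_\bb=\{m\in\ZZ^n\mid\langle m,u_i\rangle+b_i\geq0\text{ for all }i\}
\]
via $m\mapsto\prod_i\alpha_i^{\langle m,u_i\rangle+b_i}$; see \cite[\S5.4]{CLS11}. Changing $\bb$ within its class translates $F_\bb$. Multiplication by a monomial $\alpha^{\mathbf e}$ corresponds to the inclusion $F_\bb\subseteq F_{\bb+\mathbf e}$.

\subsection{Irreducible cases}

The toric Hilbert scheme of a graded polynomial ring $R$ parametrizes the homogeneous ideals that have codimension one in every nonzero graded piece of $R$. By \cite[Thm.~1.1]{MT03}, it is smooth and irreducible if the lattice of relations among the degrees of the variables has rank two.

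\begin{proposition}\label{prop:fewdegrees}
If the variables of $S$ have at most $\rho+2$ different degrees, then $\HH_{1,X}$ is irreducible.
\end{proposition}
\begin{proof}
The case $X=\PP^1$ is clear, so let $n\geq2$. Suppose that two variables $\alpha,\alpha'$ of a graded polynomial ring $R$ have the same degree. Every ideal in the toric Hilbert scheme of $R$ contains a nonzero linear combination of them. So this scheme is swept out by the $\mathrm{GL}_2$-translates of the toric Hilbert scheme of $R/(\alpha')$, and it is irreducible if the latter is. Starting from $S$, delete variables in this way until $\rho+2$ are left. Their degrees still generate $\Pic(X)$, so the lattice of relations has rank two.
\end{proof}

\subsection{A criterion for reducibility}

Given a linear form $\phi$ on $\RR^n$ and a finite set $F\subseteq\ZZ^n$, let $F^\phi$ be the set of points at which $\phi|_F$ is maximal.

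\begin{lemma}\label{lem:directions}
Assume that each set $F_\bb^\phi$ is contained in a line. Let $v_1,\ldots,v_t$ be pairwise nonproportional nonzero vectors, each of which is the difference of two points of some $F_\bb^\phi$. Then $\dim\HH_{1,X}\geq t$. If the $v_i$ are linearly dependent, then $\HH_{1,X}$ is reducible.
\end{lemma}
\begin{proof}
Choose homomorphisms $\psi_i\colon\ZZ^n\to\ZZ$ with $\psi_i(v_i)\neq0$, and let $z\in(\CC^*)^t$. Put $\chi_\bb(m)=z_i^{\psi_i(m)}$ if the affine span of $F_\bb^\phi$ is a line parallel to $v_i$. If there is no such $i$, put $\chi_\bb=1$. Consider the function $\mu_\bb$ on $F_\bb$ that equals $\chi_\bb$ on $F_\bb^\phi$ and $0$ elsewhere. If $F_\bb\ne\emptyset$, it defines a nonzero linear functional on $S_D$, where $D=[\sum b_iD_i]$. Translating $F_\bb$ only rescales this functional, so its kernel $I(z)_D$ depends only on $D$.

To see that $I(z)=\bigoplus_DI(z)_D$ is an ideal, it suffices to check that $\mu_{\bb+\mathbf e}|_{F_\bb}$ is a scalar multiple of $\mu_\bb$ for all $\mathbf e\in\ZZ_{\geq0}^s$. The set $F^\phi_{\bb+\mathbf e}\cap F_\bb$ is either empty or equal to $F_\bb^\phi$. If it has at most one point, the claim is clear. Otherwise $F^\phi_\bb$ and $F^\phi_{\bb+\mathbf e}$ span the same line, so $\chi_\bb=\chi_{\bb+\mathbf e}$. We obtain a morphism $(\CC^*)^t\to\HH_{1,X}$ given by $z\mapsto I(z)$.

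Write $v_i=m-m'$ with $m,m'\in F_\bb^\phi$, and let $M_i,M_i'$ be the corresponding monomials. On the open set of ideals $I$ containing none of these $2t$ monomials, the conditions $M_i-\theta_iM_i'\in I$ define invertible regular functions $\theta_i$. We have $\theta_i(I(z))=z_i^{\psi_i(v_i)}$. So $(\theta_1,\ldots,\theta_t)$ maps this open set onto $(\CC^*)^t$, which gives the bound on the dimension.

At the ideal of a point $x$ of the torus, $\theta_i$ takes the value $x^{v_i}$. These ideals are dense in $\Slip_{1,X}$. A nontrivial integer relation $\sum n_iv_i=0$ therefore gives an equation $\prod\theta_i^{n_i}=1$ that holds on $\Slip_{1,X}$ but fails at a general $I(z)$.
\end{proof}

The hypothesis of Lemma~\ref{lem:directions} involves all degrees at once. We verify it by slicing.

\begin{lemma}\label{lem:slices}
Let $Q\subseteq\RR^n$ be a polytope and let $F=Q\cap\ZZ^n$. Assume that on every slice $Q\cap\{m_1=j\}$ that meets $F$, the form $\phi$ attains its maximum at a single point, and that this point is integral. Then $F^\phi$ is contained in a line.
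\end{lemma}
\begin{proof}
Each point of $F^\phi$ is the maximum point of its slice. So distinct points of $F^\phi$ have distinct first coordinates. Let $m,m',m''\in F^\phi$ with $m_1<m_1'<m_1''$. The segment from $m$ to $m''$ meets the slice of $m'$ at a point where $\phi$ equals $\phi(m')$. By uniqueness, this point is $m'$.
\end{proof}

\subsection{Two families of examples}

Fix an integer $k\geq2$. Both fans below have the standard basis vectors $e_1,\ldots,e_n$ among their rays. We represent each class by the divisor whose coefficients at these rays are zero.

\begin{example}\label{ex:ranktwo}
Let $n\geq4$. Take the two groups of vectors
\[
e_1,\ e_2,\ e_3,\ -e_1-e_2-e_3\qquad\text{and}\qquad e_4,\ldots,e_n,\ -(3k+2)e_1-2e_2-e_3-e_4-\cdots-e_n.
\]
The cones obtained by omitting one vector from each group are the maximal cones of the fan of a $\PP^3$-bundle $X$ over $\PP^{n-3}$. It is smooth and projective with $\rho=2$. Each $F_\bb$ is the set of lattice points of a polytope $Q$ of the form
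\[
m\geq0,\qquad m_1+m_2+m_3\leq a,\qquad(3k+2)m_1+2m_2+m_3+m_4+\cdots+m_n\leq b
\]
with $a,b\in\ZZ$. Let $\phi=(3k+3)m_1+3m_2+2m_3-m_4-\cdots-m_n$.

Consider a nonempty slice $m_1=j$ with $j\in\ZZ$, and put $a'=a-j$ and $b'=b-(3k+2)j$. A maximum point has $m_4=\cdots=m_n=0$. The identities
\[
3m_2+2m_3=2(2m_2+m_3)-m_2=(m_2+m_3)+(2m_2+m_3)=3(m_2+m_3)-m_3
\]
show that it is unique and given by
\[
(m_2,m_3)=\begin{cases}(0,b')&\text{if }b'\leq a',\\(b'-a',\,2a'-b')&\text{if }a'\leq b'\leq2a',\\(a',0)&\text{if }2a'\leq b'.\end{cases}
\]
By Lemma~\ref{lem:slices}, each $F_\bb^\phi$ lies on a line.

For $0\leq i\leq k$ take $a=k+1+2i$ and $b=3k+2+3i$. Only the slices $j=0$ and $j=1$ contain lattice points. Their maximum points are $(k+1+2i)e_2$ and $e_1+3ie_3$, and $\phi=3k+3+6i$ at both. The $k+1$ differences $e_1-(k+1+2i)e_2+3ie_3$ are pairwise nonproportional and span a plane. By Lemma~\ref{lem:directions}, $\HH_{1,X}$ is reducible and has dimension at least $k+1$.
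\end{example}

\begin{example}\label{ex:rankthree}
Let $n\geq3$ and $\rho\geq3$. The vectors $e_i$ with $i\neq3$, together with the negative of their sum, are the rays of the fan of $\PP^{n-1}$ in a hyperplane of $\RR^n$. Joining its cones to $e_3$ or to $u=-4ke_1-2e_2-e_3$ gives the fan of a $\PP^{n-1}$-bundle over $\PP^1$.

Subdivide the cone spanned by $u$ and $e_2$ at $u+e_2$. Then, for $i=1,\ldots,\rho-3$ in turn, subdivide the cone spanned by $e_1$ and $(i-1)e_1+e_2$ at $ie_1+e_2$. These star subdivisions are blow-ups along smooth centres. We obtain a smooth projective toric variety $X$ of dimension $n$ and Picard rank $\rho$. Each $F_\bb$ is the set of integer solutions of a system
\begin{gather*}
m\geq0,\qquad \sum_{i\neq3}m_i\leq a,\qquad4km_1+2m_2+m_3\leq b,\qquad4km_1+m_2+m_3\leq c,\\
im_1+m_2\geq d_i\quad(1\leq i\leq\rho-3),
\end{gather*}
with $a,b,c,d_i\in\ZZ$. Integer solutions also satisfy $2km_1+m_2\leq\lfloor b/2\rfloor$. Let $Q$ be the polytope defined by the system and this extra inequality, and let $\phi=6km_1+3m_2+m_3-\sum_{i\geq4}m_i$.

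On a nonempty slice $m_1=j$ with $j\in\ZZ$, a maximum point has $m_i=0$ for $i\geq4$ and $m_3=\min\{b-2m_2,\,c-m_2\}-4kj$. With these values $\phi=2kj+\min\{b+m_2,\,c+2m_2\}$, which is strictly increasing in $m_2$. So $m_2$ takes its largest admissible value,
\[
m_2=\min\{a-j,\ \lfloor b/2\rfloor-2kj,\ c-4kj\}.
\]
The maximum point is therefore unique and integral. By Lemma~\ref{lem:slices}, each $F_\bb^\phi$ lies on a line.

For $k\leq a\leq2k$ take $b=6k-a$, $c=4k$ and all $d_i=0$. Then $\phi\leq6k$ on $F_\bb$. Indeed, $m_1\geq1$ forces $(m_1,m_2,m_3)=(1,0,0)$, and $m_1=0$ gives $\phi\leq m_2+(2m_2+m_3)\leq a+b=6k$. The value $6k$ is attained at the points $e_1$ and $ae_2+(6k-3a)e_3$ of $F_\bb$. The $k+1$ resulting differences are pairwise nonproportional and span a plane. By Lemma~\ref{lem:directions}, $\HH_{1,X}$ is reducible and has dimension at least $k+1$.
\end{example}

\section{Irreducible multigraded Hilbert schemes of points in a toric variety}

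To apply Theorem~\ref{thm:fibration} we need a suitable line bundle. This is the step that depends on the smoothness of the fan.

\begin{lemma}\label{lem:batyrev}
A smooth projective toric variety $X\not\cong\PP^n$ has a line bundle of Iitaka dimension strictly between $0$ and $n$.
\end{lemma}
\begin{proof}
By \cite[Prop.~3.2]{Bat91}, the fan of a smooth projective toric variety has a primitive collection with sum zero. That is, after renumbering, $u_1+\cdots+u_t=0$ and every proper subset of $\{u_1,\ldots,u_t\}$ generates a cone of the fan. The span $V$ of these vectors has dimension $t-1\geq1$. If $t-1=n$, then these cones cover $\RR^n$ and $X\cong\PP^n$. Hence $0<\dim V<n$.

Let $L=D_{t+1}+\cdots+D_s$. Its polytope $P_L$ is given by $\langle m,u_i\rangle\geq0$ for $i\leq t$ and $\langle m,u_i\rangle\geq-1$ for $i>t$. The first group of inequalities says exactly that $m\in V^\perp$. The second group holds near the origin. So $\dim P_L=n-\dim V$. Since $\dim S_{kL}=|kP_L\cap\ZZ^n|$, this is the Iitaka dimension of $L$.
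\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
If $X\not\cong\PP^n$, apply Lemma~\ref{lem:batyrev} and Theorem~\ref{thm:fibration}, and note that $p(r)\geq2$. The case $X\cong\PP^n$ is contained in Theorem~\ref{thm:homogeneous}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onepoint}]
In part (a) we have $n\leq2$, or $\rho=1$, or $(n,\rho)=(3,2)$. In the first case $S$ has at most $\rho+2$ variables. In the second case $X\cong\PP^n$, and all variables have the same degree. In the third case, by Kleinschmidt's theorem \cite[Thm.~7.3.7]{CLS11}, $X$ is the projectivization of a sum of line bundles on $\PP^1$ or $\PP^2$, so two of its five variables have the same degree. Proposition~\ref{prop:fewdegrees} applies in each case.

In part (b) we have either $n\geq4$ and $\rho=2$, or $n\geq3$ and $\rho\geq3$. Examples~\ref{ex:ranktwo} and~\ref{ex:rankthree} give reducible schemes of arbitrarily large dimension. For an irreducible one, take the product of $\PP^{n-2}$ and a smooth projective toric surface of Picard rank $\rho-1$. Its variables have at most $\rho+2$ different degrees.
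\end{proof}

\begin{remark}\label{rmk:singular}
Theorem~\ref{thm:toric} fails for the singular surface $\PP(1,1,2)$ and $r=2$. Here $S=\CC[x,y,z]$ with degrees $1,1,2$, and the Hilbert function is $(1,2,2,\ldots)$. The complete intersections of two forms of degree $2$ form an irreducible family, and we claim that it is dense.

Any other ideal $I$ has $I_2=\langle x^2,xy\rangle$ after a linear change of $x$ and $y$. It also contains a nonzero form $g=ay^3+bxz+cyz$. If $(a,c)\neq(0,0)$, then comparing Hilbert functions gives $I=(x^2,xy,g)$. This is the limit of $(x^2+t(ay^2+cz),\,xy-tbz)$ as $t\to0$.

Otherwise $I=(x^2,xy,xz,F)$ with $0\neq F\in\CC[y,z]_4$. For general $F$, this is the only ideal with the given Hilbert function that vanishes at the two points $x=F=0$. So it is a limit of ideals of general pairs of points, and these are complete intersections. The claim for all $F$ follows by taking the closure.
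\end{remark}

\end{document}
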